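\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{A Limit on the Phonon Cooling of Two-Dimensional Carriers
and Electric-Field Scaling at Quantum Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the power that a 2D conductor can lose to the phonons of a
3D host. The bound follows from passivity and a sum rule, and needs
neither a model of the carriers nor weak carrier-phonon coupling.
For coupling to strain, the power is at most of order $T_e^{9/2}$,
where $T_e$ is the noise temperature of the carriers. For the
deformation potential in a bulk crystal the limit is $T_e^{14/3}$.
This exponent is optimal, and we obtain the best prefactor to within
1\%. In a large phonon-cooled sample with strain coupling, heating
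therefore dominates as the electric field $E\to0$ at any quantum
phase transition with a finite critical conductivity and a dynamical
exponent $z>4/5$. The same bound excludes a nonthermal state obeying
true $E$-field scaling.
\end{abstract}

\pacs{71.30.+h, 63.20.Kr, 73.43.Nq}
\maketitle

Nonlinear transport is a standard way to measure the dynamical
exponent $z$ of a quantum phase transition (QPT) in two dimensions
(2D). For the $B=0$ metal-insulator transition (MIT), a recent review
quotes values between 0.8 and 1.2 obtained in this way in silicon
devices and $p$-SiGe \cite{Kra96,Kra26}. At quantum Hall transitions
in gated graphene, current scaling has been reported to give
$z\approx1$ or $z\approx2$, depending on screening \cite{Cha26}.

The method compares two lengths, $L_\Phi\sim T^{-1/z}$ and
$L_E\sim E^{-1/(z+1)}$, set by the temperature and the electric field
\cite{Son97}. It requires the field to cut off the critical
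fluctuations before Joule heating does, that is,
$L_E(E)<L_\Phi[T_e(E)]$, with $T_e$ the carrier temperature. If the
power lost per unit area is $P\propto T_e^\alpha$, this condition
fails at small $E$ when $2/\alpha<z/(z+1)$ \cite{Son97}. Leturcq
{\it et al.}\ \cite{Let01} showed that heating accounts for the
apparent $E$ scaling of holes in SiGe, and a similar conclusion was
reached for Bi films \cite{Par06}. Leturcq {\it et al.}\ also noted
that the field interval left for true scaling depends on the
power-loss law: it has a lower end for $\alpha=5$, but an upper end
for $\alpha=3$.

The outcome thus rests on $\alpha$, which has been fitted or computed
case by case. Models of a degenerate gas give values from 3 to 7
\cite{Pri82,Cho96}, and critical fluctuations can change them
\cite{Guo25}. The Kubo formula for $P$ covers strongly correlated
carriers, but it assumes weak coupling to the lattice and needs their
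spectral function as input \cite{Glo22}. Theories of intrinsic
critical nonlinearity rely on a heat sink \cite{Gre05}. These results
leave open whether some strongly interacting critical state could
radiate phonons fast enough to obey true $E$ scaling.

In this paper, we show that at low fields none can if $z>4/5$, the
coupling is to strain, and the three conditions stated below hold.
The conclusion of Ref.~\cite{Let01} then extends from one material to
a whole class of QPTs, without a fitted cooling law. The main results
are the bounds (\ref{general}) and (\ref{sharp}). Their ingredients
have precedents. The one-channel limit on heat flow is Pendry's
\cite{Pen83}. Sum rules have been used to bound heat currents through
nanojunctions by Taylor and Segal \cite{Tay15}, and near-field
radiation by Zhang {\it et al.}\ \cite{Zha23}. Our optimization
follows the broadband matching theory of Bode and Fano \cite{Fan50}.
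To our knowledge, the exponents $9/2$ and $14/3$, the optimal constant
and their consequence for $E$ scaling are new.

We consider an infinite layer in a driven steady state, embedded in a
harmonic lattice. The coupling is
$\int d^2r\sum_{j=1}^M O_j({\bf r})\phi_j({\bf r})$, where the $O_j$
are carrier operators and the potentials $\phi_j$ are linear in the
lattice displacements. Usually $M=1$ and $O$ is the carrier density.
A resistive gate can be counted as a further layer. Correlation
functions are averaged over disorder, so that the in-plane wave vector
${\bf q}$ is a good label.

We use the input-output description of a linear bath \cite{Gar85}.
The lattice equations give exactly $\phi=\phi_{\rm in}-DO$, where
$D({\bf q},\omega)$ is the retarded response of the bare lattice. Let
$J=(D-D^\dagger)/2i\ge0$. For $\omega>0$, writing
$\phi_{\rm in}=(2\hbar J)^{1/2}b_{\rm in}$ defines the canonical
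amplitudes of the incoming phonons, which have the thermal occupation
$f_l$ of the lattice. The outgoing amplitudes are defined in the same
way with $D^\dagger$ in place of $D$. By subtraction,
$b_{\rm out}=b_{\rm in}-i(2J/\hbar)^{1/2}O$.

Let $\chi({\bf q},\omega)$ be the exact response of the driven,
coupled system to a small potential $V$, with
$\delta\langle O\rangle=-\chi V$, and let
$\chi''=(\chi-\chi^\dagger)/2i$. A weak incoming wave acts as such a
potential. It is returned with amplitude
\begin{equation}
r=1+2iJ^{1/2}\chi J^{1/2},
\label{r}
\end{equation}
and the absorptivity is ${\cal A}=1-rr^\dagger$. We define the emitted
occupation $f_{\rm em}$ by writing the outgoing one as
$f_l\,rr^\dagger+f_{\rm em}$. The net power carried away per unit area
is then
\begin{equation}
P=\int\!\frac{d^2q}{(2\pi)^2}\int_0^\infty\!\frac{d\omega}{2\pi}\,
\hbar\omega\,\tr\,(f_{\rm em}-f_l{\cal A}).
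\label{power}
\end{equation}
No expansion in the coupling has been made. Our three conditions are
as follows.

(i) {\it The host is a 3D elastic body.} There is a velocity $s>0$
such that $J=0$ for $\omega<sq$. We speak of strain coupling when, in
addition, the local spectral density obeys the Debye law
\begin{equation}
{\cal J}(\omega)\equiv\int\!\frac{d^2q}{(2\pi)^2}\tr J\le A\omega^3 .
\label{debye}
\end{equation}
This is the behavior of a potential proportional to the strain, since
the displacement has spectral density $\propto\omega$ and each
gradient brings a factor $\sim\omega/s$. Anisotropy, interfaces and
surface waves are allowed. Besides deformation potentials, this class
includes a piezoelectric well in a nonpiezoelectric host, and a
piezoelectric host under an ideal gate. In these two cases the
long-wavelength potential is the piezoelectric field times a fixed
length.

(ii) {\it The layer does not amplify sound.} For $\omega\ge sq$ we
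require
\begin{equation}
\chi''\ge0,\qquad {\cal A}\ge0,\qquad
f_{\rm em}\le N(\omega)\,{\cal A}.
\label{noise}
\end{equation}
The last relation defines $N$ as an upper bound on the noise of the
carriers. We choose it so that $\omega^2N(\omega)$ is nonincreasing,
and write $I_j=\int_0^\infty\omega^jN\,d\omega$. In the hot-carrier
model, the fluctuation-dissipation theorem gives Kirchhoff's law
$f_{\rm em}={\cal A}f_B$, where $f_B$ is the Bose function at $T_e$.
Elastic scattering of colder lattice phonons only lowers the ratio of
$f_{\rm em}$ to ${\cal A}$. We then take
\begin{equation}
N(\omega)=\omega^{-2}\sup_{\omega'\ge\omega}\omega'^2f_B(\omega'),
\label{envelope}
\end{equation}
so that $I_j\propto T_e^{j+1}$ for $j>1$. More generally,
Eqs.~(\ref{noise}) and (\ref{envelope}) define $T_e$ as a noise
temperature. A nonthermal $N$ is also allowed.

(iii) {\it The supersonic spectral weight is bounded.} With a bar
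denoting the average over $\pm{\bf q}$, we require
\begin{equation}
\frac2\pi\int_{sq}^\infty\tr\bar\chi''\,\frac{d\omega}{\omega}
\le X(q)\le X_0 .
\label{X}
\end{equation}
For density coupling of carriers with band mass $m$ and density $n_s$,
this comes from the $f$-sum rule
\begin{equation}
\frac2\pi\int_0^\infty\omega\,\bar\chi''\,d\omega=\frac{n_sq^2}{m}.
\label{fsum}
\end{equation}
Being an equal-time commutator, Eq.~(\ref{fsum}) holds in any steady
state, whatever the interactions, disorder or magnetic field. It gives
$X_0=n_s/ms^2$ provided that the range $\omega<sq$ contributes a
nonnegative total, as it does in a thermal state. For other operators
in a thermal state, the Kramers-Kronig relation allows $X$ to be taken
as the trace of the static susceptibility, so it suffices that this
trace be bounded. Long-range Coulomb screening of the density gives
the stronger form $X\le X_1q$.

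We first derive the general limit. By Eqs.~(\ref{power}) and
(\ref{noise}),
\begin{equation}
P\le\frac{\hbar}{2\pi}\int\!\frac{d^2q}{(2\pi)^2}
\int_{sq}^\infty\!d\omega\;\omega N\tr{\cal A}.
\label{start}
\end{equation}
Since $\tr{\cal A}\le M$, we recover the black-body bound
\begin{equation}
P\le\frac{M\hbar I_3}{8\pi^2s^2},
\label{black}
\end{equation}
which holds for any coupling. A second bound on ${\cal A}$ comes from
Eq.~(\ref{r}):
\[
{\cal A}=4J^{1/2}\left(\chi''-\chi J\chi^\dagger\right)J^{1/2},
\]
whence $\tr{\cal A}\le4\tr(J\chi'')\le4\tr J\tr\chi''$. The geometric
mean of the two bounds is
\[
\tr{\cal A}\le2\,(M\tr J\tr\chi'')^{1/2}.
\]
We insert this in Eq.~(\ref{start}) and apply the Cauchy-Schwarz
inequality in $({\bf q},\omega)$ with weight $\omega N$. One factor is
$\int\omega N{\cal J}d\omega$. In the other we use
$\omega^2N(\omega)\le s^2q^2N(sq)$ and Eq.~(\ref{X}):
\[
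\int\!\frac{d^2q}{(2\pi)^2}\!\int_{sq}^\infty\!\!d\omega\,
\omega N\tr\chi''
\le\frac1{4s^2}\!\int_0^\infty\!\!\omega^3NX(\omega/s)\,d\omega .
\]
Together with Eq.~(\ref{debye}), this gives
\begin{equation}
P\le\frac{\hbar}{2\pi s}\,(MAX_0I_3I_4)^{1/2}\ \propto\ T_e^{9/2}.
\label{general}
\end{equation}
If $X\le X_1q$, the same steps give
$P\le(\hbar/2\pi s)(MAX_1/s)^{1/2}I_4\propto T_e^5$.

We now find the best limit for the standard model, a thin layer
coupled to the longitudinal phonons of an unbounded isotropic crystal
through $\phi=\Xi\,\nabla\!\cdot{\bf u}$. With $\rho_m$ the mass
density, $s$ the longitudinal sound velocity and $Q^2=q^2+q_z^2$,
\[
D=\int\frac{dq_z}{2\pi}\,
\frac{\Xi^2Q^2}{\rho_m[s^2Q^2-(\omega+i0)^2]} .
\]
Apart from an instantaneous contact term, which can be included in the
carrier interaction, this is $D=iJ$ with
\begin{equation}
J=\frac{\gamma\omega^2}{k},\quad
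k=\Big(\frac{\omega^2}{s^2}-q^2\Big)^{1/2},\quad
\gamma=\frac{\Xi^2}{2\rho_ms^4}.
\label{bulk}
\end{equation}
Equation~(\ref{debye}) holds with $A=\gamma/2\pi s$. The divergence of
$J$ at grazing emission, $k\to0$, prevents the golden rule and the sum
rule alone from giving any finite limit.

We assume (ii), and also $\bar\chi''\ge0$ for all $\omega>0$, as in a
thermal state. Let $\ell=\gamma n_s/m$, which is a length. We shall
prove that
\begin{equation}
P\le\frac{\Lambda\,\hbar\,\ell^{2/3}}{4\pi^2s^{8/3}}\,I_{11/3},
\quad
\Lambda=\frac{2S}{3C}\Big(\frac{9\pi}{4}\Big)^{2/3}\!\approx2.397 .
\label{sharp}
\end{equation}
Here $S\approx4.4934$ solves $S-\arctan S=\pi$, and
$C=(1+S^2)^{1/2}$. For hot carriers, Eq.~(\ref{sharp}) reads
\cite{Note}
\begin{equation}
P\le0.941\,\frac{(k_BT_e)^4}{\hbar^3s^2}
\Big(\frac{\ell\,k_BT_e}{\hbar s}\Big)^{2/3}.
\label{thermal}
\end{equation}

The proof rests on the following inequality. Let
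$G(\lambda)=\int d\mu(t)/(t-\lambda)$, where $\mu$ is a positive
measure of mass $W$ whose support is bounded below. Suppose that
$R(k)=1+2iG(k^2+i0)/k$ obeys $|R|\le1$ for $k>0$. Then
\begin{equation}
\int_0^\infty(1-|R|^2)\,k\,dk\le\Lambda W^{2/3}.
\label{lemma}
\end{equation}

To deduce Eq.~(\ref{sharp}), fix ${\bf q}$ and set
$G(k^2)=\gamma s^2q^2\bar\chi$. The spectral representation of
$\bar\chi$ in $\omega^2=s^2(k^2+q^2)$ has the required form, and
Eq.~(\ref{fsum}) gives $W=\ell q^4$. By Eqs.~(\ref{r}) and
(\ref{bulk}), $R=1-\theta+\theta\bar r$ with
$\theta=s^2q^2/\omega^2\le1$. Convexity of $|R|^2$ gives $|R|\le1$ and
$\theta\bar{\cal A}\le1-|R|^2$. Using $N(\omega)/\theta\le N(sq)$ and
$\omega\,d\omega=s^2k\,dk$, we obtain
\[
\int_{sq}^\infty\omega N\bar{\cal A}\,d\omega
\le s^2N(sq)\,\Lambda\,(\ell q^4)^{2/3}.
\]
The integral over ${\bf q}$ in Eq.~(\ref{start}) now yields
Eq.~(\ref{sharp}).

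We prove Eq.~(\ref{lemma}) by constructing the optimum. Set
$\kappa=(9\pi W/4)^{1/3}/S$, $k=\kappa e^u$ and $\sinh u_0=S$. Let
$\eta(k)=\frac12\ln(C/\cosh u)$ in the band $|u|<u_0$, and $\eta=0$
outside it. Integration by parts gives
\begin{align}
\int_0^\infty\!\eta\,dk
&=\kappa\int_0^{u_0}\!\sinh u\tanh u\,du=\pi\kappa,\nonumber\\
\int_0^\infty\!k^2\eta\,dk
&=\frac{\kappa^3}{3}\int_0^{u_0}\!\sinh3u\tanh u\,du\nonumber\\
&=\frac{\kappa^3}{3}\Big(\frac{4S^3}{3}-\pi\Big)
=\pi W-\frac{\pi\kappa^3}{3}.
\label{moments}
\end{align}
For $\im k>0$ define
\begin{equation}
R_*=\frac{k+i\kappa}{k-i\kappa}\,Y,\quad
Y=\exp\Big[-\frac{2ik}{\pi}\!\int_0^\infty\!
\frac{\eta(t)\,dt}{k^2-t^2}\Big].
\label{Rstar}
\end{equation}
The function $Y$ is analytic, has no zeros, is continuous up to the
real axis, and is positive on the imaginary axis. For $k>0$,
$|R_*|^2=e^{-2\eta}$, which in the band equals
$(k^2+\kappa^2)/2\kappa Ck$. Hence
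\[
\int_0^\infty(1-|R_*|^2)\,k\,dk=\frac{2\kappa^2S^3}{3C}
=\Lambda W^{2/3}.
\]
Equations~(\ref{moments}) cancel the $1/k$ term of $\ln R_*$ at large
$k$ and leave $R_*=1-2iW/k^3+O(k^{-5})$.

The weight $w=(k^2+\kappa^2)/2\kappa C|R_*|^2$ equals $k$ in the band.
Outside the band, $w\ge k$ and $|R_*|=1\ge|R|$. Thus for all $k>0$,
\begin{align}
k\,(|R_*|^2-|R|^2)&\le w\,(|R_*|^2-|R|^2)\nonumber\\
&\le2w|R_*|^2\re\,(1-R/R_*)\nonumber\\
&=\frac1{\kappa C}\Big[\re\psi+\frac2k\im\,(gG)\Big],
\label{compare}
\end{align}
where $g=(k^2+\kappa^2)/R_*=(k-i\kappa)^2/Y$ and
$\psi=k^2+\kappa^2-g$. It remains to show that the last bracket has a
nonpositive integral.

The function $\psi$ is analytic for $\im k>0$, behaves as $-2iW/k$ at
infinity, and satisfies $\psi(-k)=\psi(k)^*$ for real $k$. Closing the
contour gives
\begin{equation}
\int_0^\infty\re\psi\,dk=-\pi W.
\label{first}
\end{equation}
For the second term we use the variable $\lambda=k^2$. The function
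$gG+W$ is analytic for $\im\lambda>0$ and vanishes at infinity. The
real part of its dispersion relation at $\lambda=i\epsilon$ is
\[
\int_{-\infty}^\infty\frac{t\,\im\,(gG)}{t^2+\epsilon^2}\,dt
=\pi W+\pi\re\,(gG)|_{\lambda=i\epsilon}.
\]
For $t<0$, $k$ is imaginary, so that $g\le0$, while $\im G\ge0$. This
part of the integral is therefore nonnegative.

Furthermore $G(i\epsilon)\to0$ as $\epsilon\to0$. Indeed,
$\beta=G/(G+i)$ is analytic with $|\beta|\le1$ in the upper half
plane, and $|R|\le1$ gives $|\beta|\le|G|\le\sqrt t$ for $t>0$. The
Poisson inequality then yields
\[
\ln|\beta(i\epsilon)|\le\frac1\pi\int_0^1
\frac{\epsilon\ln\sqrt t}{t^2+\epsilon^2}\,dt\ \to\ -\infty .
\]
The bound $|G|\le\sqrt t$ also makes $\im(gG)/t$ integrable at
$t=0^+$. Letting $\epsilon\to0$, we find
\begin{equation}
\int_0^\infty\frac2k\im\,(gG)\,dk
=\int_0^\infty\im\,(gG)\,\frac{dt}{t}\le\pi W.
\label{second}
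\end{equation}
Equations~(\ref{compare})--(\ref{second}) prove Eq.~(\ref{lemma}).

To show that Eq.~(\ref{thermal}) cannot be appreciably improved, we
build a layer that approaches it. Take $W=1$ and
$G_*=k(R_*-1)/2i$. As a function of $\lambda$, it has a cut on the
positive axis, where $\im G_*\ge0$. Its only other singularity is a
pole at $-\kappa^2$ with positive weight $2\kappa^3Y(i\kappa)$, and it
behaves as $-1/\lambda$ at infinity. It is thus the transform of a
positive measure of unit mass.

Define $\Pi_*$ by $1/\Pi_*=1/G_*+i/k$. For $k>0$,
\[
\im\Big(\!-\frac1{G_*}\Big)-\frac1k
=\frac{k\,(1-|R_*|^2)}{4|G_*|^2}\ge0 .
\]
The positive spectral measure of $-1/G_*$ therefore dominates that of
$i/k$. It follows that $-1/\Pi_*$, and hence $\Pi_*$, has a
nonnegative imaginary part in the upper half plane. For large real
$|\lambda|$, $\Pi_*$ is real and close to $-1/\lambda$. Its measure
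has unit mass and bounded support.

For each small $q$, let the layer be a continuum of harmonic
oscillators at temperature $T_e$, whose bare response $\Pi$ is
\[
\gamma s^2q^2\,\Pi=W^{1/3}\Pi_*(y^2),\quad
y=k/W^{1/3},\quad W=\ell q^4 .
\]
The response at larger $q$ is immaterial. Since
$W^{2/3}/q^2=(\ell q)^{2/3}$ is small, all the oscillators have
$\omega^2>0$. The exact response is $\chi=\Pi/(1-D\Pi)$. It is stable,
because $D<0<\Pi$ for $\omega^2<0$. It obeys Eq.~(\ref{fsum}), because
$D\Pi\to0$ at high frequency. Being linear, the layer obeys
Kirchhoff's law exactly, with
\[
r=\frac{1+i\Pi_*/\theta y}{1-i\Pi_*/\theta y},\qquad
\theta^{-1}=1+y^2(\ell q)^{2/3}.
\]
Take the lattice at zero temperature and let $T_e\to0$ at fixed $y$
and $\hbar sq/k_BT_e$. Then $\theta\to1$ and $r\to R_*(y)$. By Fatou's
lemma, $P$ is asymptotically at least the right side of
Eq.~(\ref{thermal}) with 0.941 replaced by
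$\Lambda\Gamma(\frac{14}3)\zeta(\frac{14}3)/4\pi^2\approx0.936$.

The exponent $14/3$ is thus optimal under our assumptions, and the
prefactor is optimal to within 1\%. The extremal layer has a density
wave tuned to the sound velocity and radiates at grazing angles. We do
not claim that a real electron liquid reaches this limit.

\begin{table}[b]
\caption{Limits $P\le{\rm const}\times T_e^{\alpha_0}$, the largest
asymptotic ratio $a/b$, and the exponents $z$ for which true $E$
scaling is excluded as $E\to0$. The first line is the black-body
limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Coupling & $\alpha_0$ & $a/b\le$ & Excluded\\
\hline
Any, including piezoelectric & 4 & 1/2 & $z>1$\\
Strain & 9/2 & 4/9 & $z>4/5$\\
Bulk deformation potential & 14/3 & 3/7 & $z>3/4$\\
Strain, with $X\le X_1q$ & 5 & 2/5 & $z>2/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now return to $E$-field scaling. Consider a large sample at the
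critical density, cooled by phonons, whose dissipative conductivity
$\sigma$ stays above a positive constant as $E\to0$. Energy balance
requires $\sigma E^2=P$. Each limit in Table~\ref{tab} then gives
\begin{equation}
T_e\ge{\rm const}\times E^{2/\alpha_0}.
\label{Te}
\end{equation}
For strain coupling in particular,
\begin{equation}
\frac{L_\Phi[T_e(E)]}{L_E(E)}\le{\rm const}\times
E^{(5z-4)/[9z(z+1)]}.
\label{ratio}
\end{equation}
If $z>4/5$, the condition $L_E<L_\Phi$ fails at all sufficiently small
fields, at any lattice temperature. This includes $z=1$ and $z=2$.

A nonthermal state does not avoid this conclusion. True $E$ scaling
makes $\Delta\propto E^{z/(z+1)}$ the only energy scale of the
fluctuations. We take this to mean that one can choose
$N=\Phi(\hbar\omega/\Delta)$ in Eq.~(\ref{noise}), with a fixed
function $\Phi$ whose third and fourth moments are finite. Then
$I_j\propto\Delta^{j+1}$, and Eq.~(\ref{general}) limits the emitted
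power to order $\Delta^{9/2}$. The Joule power is at least of order
$\Delta^{2+2/z}$, which is larger at small $\Delta$ when $z>4/5$.
Hence no such steady state exists at low fields.

Equation~(\ref{thermal}) also gives a lower limit for the interval
proposed in Ref.~\cite{Let01}. For $z=1$, write
$L_\Phi=\hbar v/k_BT_e$, $L_E=(\hbar v/eE)^{1/2}$ and
$\sigma=\hat\sigma e^2/h$, where $v$ is a characteristic velocity of
the critical state. Then
\begin{equation}
\Big(\frac{L_\Phi}{L_E}\Big)^4\le\frac6{\hat\sigma}\,\frac{v^2}{s^2}
\Big(\frac{\ell\,k_BT_e}{\hbar s}\Big)^{2/3}.
\label{window}
\end{equation}
The interval can open only for $T_e>T_*$ and
$E>(k_BT_*)^2/e\hbar v$, where
$k_BT_*=(\hbar s/\ell)(\hat\sigma/6)^{3/2}(s/v)^3$.

As an illustration we keep only the deformation potential, with
$\Xi=2.7$~eV, $m=0.25m_0$ and $n_s=1.3\times10^{11}$~cm$^{-2}$ from
Ref.~\cite{Let01}, and $\rho_m=2.33$~g/cm$^3$, $s=8.4$~km/s for Si.
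This gives $\ell\approx0.046$~nm and, for $\hat\sigma=1$,
$T_*\approx95\,(s/v)^3$~K. Thus $T_*\approx0.8$~K if $v$ is the Fermi
velocity, about $5s$. It is near 10~mK if $v$ is the Coulomb velocity
$e^2/4\pi\varepsilon\hbar\approx21s$, with $\varepsilon$ the
permittivity. These figures are indicative, since the amplitudes of
$L_\Phi$ and $L_E$ are not known. We do not exclude true scaling over
an intermediate range of fields. The result is that this range cannot
extend to $E=0$.

Experiments usually collapse the resistivity against
$|\delta_n|/T^b$ and $|\delta_n|/E^a$, where $\delta_n$ is the reduced
distance from the critical density, and infer $z=a/(b-a)$. When the
collapse is due to heating, $T_e\propto E^{a/b}$, and Eq.~(\ref{Te})
imposes $a/b\le2/\alpha_0$ on the low-field exponents. With strain
coupling, the inferred $z$ then cannot exceed $4/5$, whatever its true
value. The ratios $0.42\pm0.08$ in $p$-SiGe \cite{Let01} and
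$0.37/0.83\approx0.45$ in Si \cite{Kra96,Kra26} are below or close to
$4/9$. They cannot be taken as asymptotic measurements of $z=1$. The
ratio of about $2/3$ found in screened graphene \cite{Cha26} exceeds
even the black-body limit. It must either hold over a finite range of
currents only, or involve a heat sink not included here.

Our argument has definite limits. In an ungated piezoelectric host,
only the first line of Table~\ref{tab} applies and $z=1$ remains
marginal. This exception is real, since a $T_e^4$ law has been found
in GaAs \cite{Cho96}. Suspended membranes and samples cooled through
their contacts \cite{Gre05} also lie outside our assumptions. We have
neglected photon emission, whose black-body limit is smaller than
Eq.~(\ref{black}) by the squared ratio of the speeds of sound and
light.

In summary, passivity and a sum rule limit the phonon cooling of
strain-coupled 2D carriers to order $T_e^{9/2}$. For the deformation
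potential in a bulk crystal, the optimal limit is of order
$T_e^{14/3}$. Under conditions (i)--(iii), heating therefore controls
the low-field nonlinearity of a large phonon-cooled sample at any QPT
with $z>4/5$ and a finite critical conductivity. The dominance of
heating found in $p$-SiGe is a general property of such systems at low
fields, where $E$-field scaling cannot be used to determine $z$.

\begin{thebibliography}{99}
\bibitem{Note} The function $F(x)=x^2/(e^x-1)$ has its maximum at
$x_0\approx1.594$. In units of $(k_BT_e/\hbar)^{14/3}$,
Eq.~(\ref{envelope}) gives
$I_{11/3}=\Gamma(\frac{14}3)\zeta(\frac{14}3)
+\int_0^{x_0}x^{5/3}[F(x_0)-F(x)]\,dx$. The first term is 15.416.
Expanding $F$ in powers of $x$ gives 0.08 for the second.
\end{thebibliography}

\end{document}
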